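\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\begin{document}
\title{Alternating sign of the Quantum Hall Effect in quasi-1D conductors:\\
solution of the cascade at large quantum numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sequence of Hall plateaus of the quantized nesting model with third and fourth harmonics is derived at large quantum numbers, with all quantized wave vectors in competition. It is proved that negative plateaus are even and exactly commensurate across the chains. The cascade is locally periodic, and its patterns and plateau widths are given explicitly. The number of sign reversals is unbounded: it grows as the inverse of the fourth harmonic when this harmonic tends to zero. Weak umklapp scattering is covered by the same solution.
\end{abstract}
\maketitle

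The Bechgaard salts (TMTSF)$_2$X have an open Fermi surface (FS), and yet they show a quantized Hall effect. A magnetic field $H$ normal to the conducting planes drives them through a cascade of field-induced spin density wave (FISDW) phases. The Quantized Nesting Model (QNM) \cite{GL,HML} traces this cascade to peaks of the spin susceptibility $\chi_0$ at $Q_\parallel=2k_F+NG$, where $G=eHb/\hbar$ and $b$ is the spacing of the chains. The highest peak selects the integer $N$, and the Hall conductance of a layer is then $2Ne^2/h$ \cite{QHE}.

At some pressures or cooling rates, a few plateaus have the opposite sign to the others \cite{Ribault}. The sequences seen in the PF$_6$ salt in decreasing field have been labeled $1,2,-2,3,4,\dots$ \cite{Balicas} and $1,2,-2,4,-4,5,6$ \cite{Cooper}, and repeated oscillations occur near the threshold field \cite{Piveteau}. Zanchi and Montambaux \cite{ZM} explained this with two extra harmonics of the dispersion: $t_3$ brings the best nesting vector to the line $Q_\perp=\pi/b$, and $t_4$ favors $-N$ over $N$ on that line. Dupuis and Yakovenko \cite{DY} obtained negative phases from umklapp scattering. Hasegawa and Kishigi analyzed the flat maximum of $\chi_0$ in zero field \cite{HK} and mapped the parameters for which negative phases appear \cite{KH}. In these works the sequence itself is computed numerically, for given parameters. Nor has the absence of negative odd plateaus been derived. The odd peaks vanish at $Q_\perp=\pi/b$ \cite{ZM}, but they do so for both signs of $N$, and positive odd plateaus do exist.

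In this letter we solve the selection problem of Ref.~\cite{ZM} at large $|N|$. We prove the parity rule, classify the sequences, compute the plateau widths, and show that the number of reversals has no bound. The results are asymptotically exact within the QNM. We give no error bound at $N=-2$ or $-4$.

The electrons have the energy $\hbar v_F(|k_x|-k_F)+t_\perp(k_yb)$, with
\begin{equation}
t_\perp(p)=-2t_b\cos p-2t_b'\cos2p-2t_3\cos3p-2t_4\cos4p
\end{equation}
and $t_b,t_b',t_3>0$. Write $Q_\perp b=\pi+q$, $\sigma=\sin(q/2)$, $\omega=ev_FbH$, and
\begin{equation}
\epsilon=\frac{\omega}{4t_b'},\quad \eta=(4\epsilon)^{1/3},\quad \alpha=\frac{2\pi T}{\omega},\quad
\theta=\frac{4t_4}{\omega},\quad \tau=\frac{t_4}{t_b'}=\epsilon\theta,\quad x=N\epsilon .
\end{equation}
In units of $4t_b'$, the mismatch between the two sheets of the FS is $x+E(p)$, where $E=\sum_m a_m\cos mp$ and
\begin{equation}
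a_1=\frac{t_b}{t_b'}\sigma,\quad a_2=1-2\sigma^2,\quad a_3=-\frac{t_3}{t_b'}\sigma(3-4\sigma^2),\quad a_4=-\tau\cos2q .
\end{equation}
Up to a constant factor, the susceptibility is \cite{HML,DY}
\begin{align}
\chi_0(N,\sigma)&=\sum_n I_n^2K(N-n),& K(m)&=\ln\frac{E_c}{2\pi T}-\mathrm{Re}\,\psi\Big(\frac12+\frac{im}{2\alpha}\Big),\label{chi}\\
I_N&=\langle e^{i\Phi(p)}\rangle,& \Phi(p)&=\frac1\epsilon\int_0^p[x+E(p')]\,dp'.
\end{align}
Here $E_c$ is a cutoff, $\psi$ is the digamma function, and brackets denote the average over $p$. As in Ref.~\cite{ZM}, we maximize $\chi_0$ over $\sigma$ and over integer $N$. Thermal departures of $Q_\parallel$ from its quantized values \cite{Lebed} are outside this model.

At $H=T=0$, Eq.~(\ref{chi}) becomes $\chi_*+\chi_{cl}$, with
\begin{equation}
\chi_*=\ln(E_c/t_b'),\qquad \chi_{cl}=-\langle\ln|2(x+E)|\rangle .
\end{equation}
For $\sigma=\tau=0$, $\chi_{cl}$ vanishes on the segment $|x|\le1$ and is negative outside it. We assume that $t_3$ makes this segment the absolute maximum, with nonzero transverse curvature:
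\begin{equation}\label{hyp}
\chi_{cl}<0\ \text{ for }\sigma\ne0,\ \tau=0;\qquad \mu(-1)>0,\ \text{ where }\
\mu(x)=\frac{3t_bt_3+18xt_3^2-2t_b'^2}{t_b'^2}.
\end{equation}
We show below that a sufficient condition is
\begin{equation}\label{suff}
t_b\ge30t_b',\qquad t_3(4t_b-30t_3)>3t_b'^2 .
\end{equation}
For $t_b=300$~K and $t_b'=10$~K, it covers $0.26\ {\rm K}\le t_3\le39$~K.

The first three harmonics will shape the cascade through a single number,
\begin{equation}
B=\frac{\mu(1)}{\gamma},\qquad \gamma=\frac{(t_b+9t_3)^2}{8t_b'^2}-2 .
\end{equation}
One has $0<B<2$, because $\mu(1)>0$ and $4t_b'^2[2\gamma-\mu(1)]=(t_b+3t_3)^2-8t_b'^2\ge12t_bt_3-8t_b'^2>0$. The temperature enters through
\begin{equation}
L=\sum_{j\ge1}\frac{\pi\alpha}{\sinh\pi j\alpha},\qquad \ell=\eta L,
\end{equation}
where $L\simeq\ln(\omega/T)$ at low $T$. In terms of Airy functions, define
\begin{equation}
f(z)=\pi F(z)+\ell\Ai^2(z),\qquad F=\Ai'\Bi'-z\Ai\Bi .
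\end{equation}
We will see that $f$ reaches its absolute maximum $f_*(\ell)>0$ at a single point $z_\ell$, between $-1.18$ and $-1.01$, and that $C=-f''(z_\ell)\ge1$, with $C=1$ at $\ell=0$. Finally, put
\begin{equation}\label{X}
X=\frac1\epsilon+\frac{2z_\ell}{\eta}+\theta,\qquad \beta=\frac BC,\qquad
\phi(d)=\min_{w\ge0}\Big[\frac{(d-w)^2}2+\beta w\Big]=
\begin{cases}d^2/2,&d\le\beta,\\ \beta d-\beta^2/2,&d\ge\beta.\end{cases}
\end{equation}
The variable $X\simeq4t_b'/\omega$ measures the inverse field.

Our main result is the following. {\it Fix $t_b,t_b',t_3$ obeying (\ref{hyp}), and let $\epsilon\to0$ with $\alpha$, $\ell$ and $|\theta|$ bounded. There is a number $\bar\chi=\chi_*+\eta f_*(\ell)+O(\eta^{5/2})$, independent of $N$, such that for bounded $|N|-X$
\begin{equation}\label{main}
\max_\sigma\chi_0(N,\sigma)=\bar\chi-\epsilon C\,[V_N+o(1)],\qquad
V_N=\begin{cases}\phi(N-X),&N>0,\\[2pt]
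\frac12(|N|+2\theta-X)^2-4\theta/C,&N<0\text{ even}.\end{cases}
\end{equation}
If $N$ is negative and odd, or if $\big||N|-X\big|\to\infty$, then $(\bar\chi-\max_\sigma\chi_0)/\epsilon\to+\infty$. For the negative states in (\ref{main}) and small $\epsilon$, the maximum lies exactly at $Q_\perp=\pi/b$. The estimates are uniform in the bounded parameters.}

The geometric reason is simple. At each end of the segment, the two sheets of the FS are tangent at two points, and the two contacts interfere. At the negative end the contacts are fixed at $p=0$ and $\pi$. Their relative phase is $N\pi$ {\it for every} $Q_\perp$, so only even $N$ is constructive. At the positive end they lie near $p=\pm\pi/2$, and a tiny change of $Q_\perp$ makes either parity constructive. A larger change moves the end of the segment by $w$ units of $N$, at a cost $\beta w$. This is the origin of $\phi$.

We now prove (\ref{main}), beginning with the role of $t_3$ and $t_4$ in zero field. To check (\ref{suff}), take $\tau=0$, $\sigma\ne0$, and suppose that ${\cal M}=e^{-\chi_{cl}}\le1$. With $\zeta=e^{ip}$,
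\[
2\zeta^3(x+E)=a_3\zeta^6+a_2\zeta^5+a_1\zeta^4+2x\zeta^3+a_1\zeta^2+a_2\zeta+a_3 .
\]
By Jensen's formula, ${\cal M}$ is the modulus of the product of the leading coefficient and the roots outside the unit circle. Hence $|a_1|\le\binom62{\cal M}\le15$ \cite{Mahler}. It follows that $|\sigma|\le1/2$ and that $k_3=3-4\sigma^2$ lies in $[2,3]$. The six roots are $\zeta_j^{\pm1}$ with $|\zeta_j|\ge1$, and the sum of their squares gives
\[
a_2^2-2a_1a_3=a_3^2\sum_{j=1}^3(\zeta_j^2+\zeta_j^{-2})\le a_3^2\big(|\zeta_1\zeta_2\zeta_3|^2+5\big)\le1+5a_3^2 .
\]
This reads $2t_bt_3\le5k_3t_3^2+(1+1/k_3)t_b'^2\le15t_3^2+\frac32t_b'^2$, which contradicts (\ref{suff}). The inequality $\mu(-1)>0$ follows directly from (\ref{suff}).

Near the segment, set $c=\cos p$ and factor $x+E=2(c^2-r_1c+r_0)R(c)$. By the implicit function theorem, $r_0$, $r_1$ and the polynomial $R$ are analytic in $(x,\sigma,\tau)$. At $\sigma=\tau=0$ they are $r_0=(x-1)/2$, $r_1=0$ and $R=1$. Matching coefficients for $\tau=0$ gives $R=a_2+2a_3(c+r_1)$ and $2r_1=(2x+1)a_3-a_1+O(\sigma^3)$. For $\sigma=0$ it gives $R=1+4\tau(1+r_0-c^2)$. Therefore
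\begin{equation}\label{A}
\chi_{cl}=A-\sum_{i=1,2}\ln\Big|c_i+\sqrt{c_i^2-1}\Big|,\qquad
A=-\langle\ln R\rangle=-\mu(x)\sigma^2-2x\tau+O(\sigma^4+\tau^2).
\end{equation}
Here $c_{1,2}$ are the roots of the quadratic factor. Each logarithm is taken nonnegative, and it vanishes for $c_i\in[-1,1]$.

Next we verify the properties of $f$. One has $F'=-\Ai\Bi$, $F(-\infty)=0$, and $F\sim-\sqrt z/\pi$ at $+\infty$. Thus $f'=\Ai\,(2\ell\Ai'-\pi\Bi)$. The first zeros of $\Ai$, $\Bi$ and $\Ai'$ are $z_A\simeq-2.338$, $z_0\simeq-1.174$ and $z_\infty\simeq-1.019$. The signs of the Airy functions give $f'>0$ on $(z_A,z_0)$ and $f'<0$ for $z\ge z_\infty$. In between, $2\ell\Ai'-\pi\Bi$ decreases strictly and has one zero $z_\ell$. The Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$ then gives
\begin{equation}
C=1+2\ell\,[\Ai'(z_\ell)^2-z_\ell\Ai(z_\ell)^2].
\end{equation}
To exclude $z\le z_A$, write $\Ai=Y\sin\xi$ and $\Bi=Y\cos\xi$, so that $\xi'=-1/\pi Y^2$ and $\xi(z_0)=\pi/2$. The modulus $Y$ increases with $z$ on the negative axis \cite{DLMF}. Since $dF/d\xi=\frac\pi2Y^4\sin2\xi$, the swings of $F$ decrease to the left of $z_0$. For $z<z_0$ we thus have $F(z)<F(z_0)$ and $\Ai^2(z)<Y^2(z_0)=\Ai^2(z_0)$. The same argument gives $F(z_0)>0$.

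We turn to finite field. We use the real-space form of $K$ \cite{GL},
\begin{equation}\label{K}
K(m)=\lim_{d\to0}\Big[\ln\frac{2e^{\gamma_E}E_cd}{\omega}+\int_d^\infty\frac{\alpha\cos mu}{\sinh\alpha u}\,du\Big],
\end{equation}
where $\gamma_E$ is Euler's constant. By Parseval's identity, with $u=\epsilon\lambda$,
\[
\Gamma(u)\equiv\sum_nI_n^2\cos(N-n)u=\mathrm{Re}\,e^{i\lambda x}J(\lambda,u),\qquad J(\lambda,u)=\langle e^{i\lambda\bar E(p,u)}\rangle,
\]
where $\bar E(p,u)$ is the mean of $E$ over $[p-u/2,p+u/2]$. Let $\rho$ be a smooth even cutoff, equal to 1 near $u=0$ and supported in $|u|<1$. Put $\kappa(u)=\rho(u)\alpha u/\sinh\alpha u$. Subtracting the analogous integral for $\chi_{cl}$, we obtain the exact decomposition
\begin{gather}
\chi_0=\chi_*+\chi_{cl}+\Delta+Z,\label{dec}\\
\Delta=\mathrm{Re}\int_0^\infty e^{i\lambda x}\big[\kappa(\epsilon\lambda)J(\lambda,\epsilon\lambda)-J(\lambda,0)\big]\frac{d\lambda}\lambda,\qquad
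Z=\int_0^\infty\frac{\alpha\,[1-\rho(u)]}{\sinh\alpha u}\,\Gamma(u)\,du .\label{DZ}
\end{gather}
It holds for any real $N$. Let $k(u)$ be the $2\pi$-periodization of $\alpha(1-\rho)/\sinh\alpha|u|$, with Fourier coefficients $\hat k_m$. For integer $N$,
\begin{equation}\label{Z}
Z=\pi\sum_m\hat k_mI_{N+m}^2=\pi\big\langle\!\big\langle k(p-p')\,e^{i\Phi(p)-i\Phi(p')}\big\rangle\!\big\rangle .
\end{equation}
The $n$th derivative of $\alpha/\sinh\alpha u$ is $O(u^{-n-1})$ uniformly in $\alpha$, so each derivative of $k$ is uniformly bounded. Moreover $k(0)+k(\pi)=2L/\pi$, $k(\pi)\ge k(0)$, and $L$ is bounded below.

Call a sequence of states {\it competitive} if $\chi_0\ge\chi_*+\eta f_*-o(\eta)$. Only such states can come within $O(\epsilon)$ of $\bar\chi$. We first show that they approach the segment. The tool is van der Corput's estimate \cite{Stein}: if at every point one of the first $n$ derivatives of a smooth phase is bounded away from zero, the integral with large parameter $\lambda$ is $O(\lambda^{-1/n})$.

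For $|u|\le1$, the functions $\bar E$ form a compact family of nonconstant trigonometric polynomials of degree at most four. Hence $J=O(\lambda^{-1/8})$. The bracket in (\ref{DZ}) is also $O(\epsilon^2\lambda^2(1+\lambda))$, so $\Delta\to0$ uniformly in $x$ and $\sigma$.

The first four derivatives of $E$ have no common zero at $\tau=0$. Indeed a common zero would require $x+E=4a_3(c\pm1)^3$ for some $x$. Then $|a_3|=|a_2|/6$ and $\chi_{cl}=-\ln|a_3|>0$, against (\ref{hyp}). By compactness there is no common zero at small $\tau$ either. Thus $I_n=O(\epsilon^{1/5})$, uniformly in $n$ because only derivatives of $\Phi$ of orders two to five are used. This gives $Z=O(L\epsilon^{2/5})=O(\epsilon^{1/15})$. Since $\chi_{cl}$ is continuous and tends to $-\infty$ at large $|x|$, competitive states have $\sigma\to0$ and $|x|\le1+o(1)$.

We now locate them on the scale $\eta^2$. For small $\sigma$ and $\tau$, $E$ has two maxima, at $p=0,\pi$, and two minima, near $\pm\pi/2$. Denote these points by $p_j$, with $s_j=-1$ for maxima and $s_j=1$ for minima. Let $E_j(u)$ be the corresponding critical values of $\bar E$, and set
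\begin{equation}
z_j=2s_j[x+E(p_j)]/\eta^2,\qquad m_j(u)=6s_j[E_j(u)-E_j(0)]/u^2 .
\end{equation}
The functions $m_j$ are smooth, and equal $6(u-\sin u)/u^3$ at $\sigma=\tau=0$. Split all averages over $p$ with a partition of unity made of four translates by $\pi/2$ of one even function, each containing one critical point in its support.

By stationary phase with parameters \cite{Stein}, the piece $j$ of $J$ is $e^{i\lambda E_j(u)}P_j(\lambda,u)$, where
\[
P_j=e^{is_j\pi/4}(2\pi\lambda|\bar E''|)^{-1/2}+O(\lambda^{-3/2}).
\]
The bound $P_j=O(\lambda^{-1/2})$ survives any number of applications of $\lambda\partial_\lambda$, $\partial_u$, $\partial_\sigma$ and $\partial_\tau$. With $\lambda=2y/\eta^2$ and $u=\eta y/2$, the corresponding piece of $\Delta$ is
\begin{equation}\label{Dj}
\frac{\Delta_j}\eta=\mathrm{Re}\int_0^\infty\frac{dy}{\eta y}\,e^{is_jz_jy}
\Big[\kappa(u)P_j(\lambda,u)e^{is_jm_j(u)y^3/12}-P_j(\lambda,0)\Big].
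\end{equation}
The integrand is $O(\min(y^{-1/2},y^{-3/2}))$. As $\epsilon,\sigma,\tau\to0$, dominated convergence gives, uniformly in $z=z_j$,
\begin{equation}\label{Dlim}
\frac{\Delta_j}\eta\to\frac1{4\sqrt\pi}\int_0^\infty\Big[\cos\Big(zy+\frac{y^3}{12}+\frac\pi4\Big)-\cos\Big(zy+\frac\pi4\Big)\Big]\frac{dy}{y^{3/2}}
=\frac\pi2F(z)+\frac12\sqrt{z^+},
\end{equation}
where $z^+=\max(z,0)$. To check the equality, note that both sides are continuous and vanish at $z=-\infty$. Their derivatives agree for $z\neq0$ by the formula $2\pi^{3/2}\Ai(z)\Bi(z)=\int_0^\infty y^{-1/2}\sin(zy+y^3/12+\pi/4)\,dy$ \cite{Airy}.

The square root in (\ref{Dlim}) cancels the logarithms in (\ref{A}). A maximum with $z_j>0$ puts one root at $|c_i|-1\sim\eta^2z_j/8$. Minima with $z_j>0$ put both roots at $|\mathrm{Im}\,c_i|\sim\eta\sqrt{z_j}/2$, close to the origin. In each case the logarithm is asymptotic to $\eta\sqrt{z_j}/2$, and the other roots lie in $[-1,1]$. Hence
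\begin{equation}\label{sum}
\chi_{cl}+\Delta=A+\frac{\pi\eta}2\sum_jF(z_j)+o(\eta)\Big(1+\sum_j\sqrt{z_j^+}\Big).
\end{equation}

In $I_{N+m}$, the substitution $p=p_j+\eta y/2$ turns $\Phi(p)-\Phi(p_j)$ into $s_j(z_jy+y^3/3)$ in the limit. At fixed $m$, the piece $j$ is therefore $\frac\eta2e^{i\Phi(p_j)+imp_j}[\Ai(z_j)+o(1)]$. This is uniform in $z_j$, since van der Corput's estimate bounds the piece by $O(\eta(1+|z_j|)^{-1/4})$. Also $I_n=O(\eta)$ for all $n$, and $\hat k_m$ decreases rapidly, so
\begin{equation}\label{Zlim}
Z=\frac{\pi\eta^2}4\sum_{i,j}k(p_i-p_j)\,e^{i\Phi(p_i)-i\Phi(p_j)}\Ai(z_i)\Ai(z_j)+o(\eta^2L).
\end{equation}

For $x\ge0$ the two maxima have $z_j\to-\infty$ and drop out. For $x\le0$ the two minima do. Label the remaining pair $1,2$; its members are $\pi+o(1)$ apart. Using $A\le O(\epsilon)$ and $2|\Ai(z_1)\Ai(z_2)|\le\Ai^2(z_1)+\Ai^2(z_2)$, we find
\[
\chi_0-\chi_*\le\frac\eta2[f(z_1)+f(z_2)]+o(\eta)\Big(1+\sqrt{z_1^+}+\sqrt{z_2^+}\Big).
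\]
A competitive state must therefore have $z_1-z_\ell\to0$ and $z_2-z_\ell\to0$. In particular, it sits at one of the two ends $x=\pm1$.

Neighboring plateaus differ only at order $\epsilon=\eta^3/4$, so more precision is needed there. We obtain it from smoothness and symmetry. Restrict $z_{1,2}$ to $[-2,-1/2]$, where $\chi_{cl}=A$ and $\Ai>0$. Call a function of $(z_1,z_2,\sigma,\tau)$ {\it regular} if it and each of its derivatives are bounded uniformly in $\epsilon$ and $\alpha$.

The functions $\Delta_{1,2}/\eta$ are regular. For bounded $y$ one differentiates (\ref{Dj}) under the integral. For large $y$ neither of its two phases is stationary: one has derivative $z_j\ne0$, and the derivative of the other grows as $y^2$, because $(u-\sin u)'=1-\cos u$. Each $y$ derivative of an amplitude gains a factor $1/y$. Repeated integration by parts then makes every differentiated integral absolutely and uniformly convergent. The same argument applies to the double integral (\ref{Z}) in the variables $p=p_j+\eta y/2$. Its pieces with $i,j\in\{1,2\}$ are $\eta^2L\,e^{i\Phi(p_i)-i\Phi(p_j)}$ times regular functions.

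The other two critical points are negligible. The pieces of $Z$ that involve them have no stationary point and are smaller than any power of $\epsilon$. In their $\Delta_j$, the derivative of the phase with respect to $\lambda$ is close to $\pm(1+\cos u)$ or $\pm2$. Cut the integral smoothly at $\lambda\sim\epsilon^{-1/10}$. The tail is smaller than any power of $\epsilon$, by integration by parts. Below the cut the bracket is $O(\epsilon^2\lambda^2(1+\lambda))$, and a $\sigma$ derivative costs a factor $1+\lambda$. These terms and their first two $\sigma$ derivatives are thus $O(\epsilon^{3/2})$. We arrive at
\begin{equation}\label{loc}
\chi_0=\chi_*+A+\eta U+\eta^2L\,\mathrm{Re}(We^{i\Psi})+O(\epsilon^{3/2}),\qquad \Psi=\Phi(p_1)-\Phi(p_2),
\end{equation}
with $U$ and $W$ regular.

By (\ref{Zlim}), $W=\pi k(\pi)\Ai(z_1)\Ai(z_2)/2L+o(1)$, which stays away from zero. The envelope $S=U+\ell|W|$ is therefore regular too, and
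\begin{equation}\label{S}
S=\frac12[f(z_1)+f(z_2)]-\frac{\pi\eta k(\pi)}4[\Ai(z_1)-\Ai(z_2)]^2+o(1).
\end{equation}
Since higher derivatives are bounded, (\ref{S}) may be differentiated in $z_{1,2}$.

The function $S_0(z)=S(z,z,0,0)$ is {\it exactly the same at the two ends}. Indeed, at $\sigma=\tau=0$ the change $p\to p+\pi/2$, $x\to-x$ reverses $x+E$ and conjugates every integral. This is the degeneracy of $\pm N$ noted in Ref.~\cite{ZM}. It allows us to compare the two ends without computing the corrections to $S_0$.

We need only their size. At $\sigma=\tau=0$, the functions $\kappa$, $P_j$, $m_j$ are even in $u$, $k$ is even about $0$ and $\pi$, and $E$ is even about $p_j$. Also $1/\lambda=\eta^2/2y$. The rescaled integrands hence differ from their limits by $\eta^2$ times a locally integrable function of polynomial growth. Cutting at $|y|\sim\eta^{-a}$ with $a$ small, and integrating the tails by parts, shows that $S_0-f$ and $S_0'-f'$ are $O(\eta^{3/2})$. For $z-z_\ell\to0$ it follows that
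\begin{equation}\label{S0}
S_0(z)=S_*-\tfrac12[C+o(1)]\,[z-z_\ell+O(\eta^{3/2})]^2,\qquad S_*=f_*+O(\eta^{3/2}).
\end{equation}
We define $\bar\chi=\chi_*+\eta S_*-2\tau$.

Consider first the negative end. There $\Psi=\pm N\pi$ for all $\sigma$, because $\int_0^\pi E\,dp=0$. Since $E$ is even about $0$ and $\pi$, $W$ is real, hence positive. Even $N$ realizes the envelope, while odd $N$ falls below it by $2\eta^2LW\gg\epsilon$. At fixed $N$,
\[
z_{1,2}=\frac{2(|x|-1+\tau)}{\eta^2}\mp\frac{2(t_b-3t_3)}{t_b'}\frac{\sigma}{\eta^2}+O\Big(\frac{\sigma^2}{\eta^2}\Big),
\]
and $t_b>6t_3$ by (\ref{hyp}). Competitive states thus have $\sigma=o(\eta^2)$. By (\ref{S}), $A+\eta S$ is strictly concave in $\sigma/\eta^2$ on a fixed neighborhood of zero, and so is $\chi_0$ for even $N$. Both functions are even in $\sigma$, by the shift $p\to p+\pi$. Their maximum is therefore exactly at $\sigma=0$. At that point
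\[
z-z_\ell=\frac\eta2(|N|+2\theta-X),\qquad A=2\tau+o(\epsilon),\qquad S=S_0(z)+O(\tau).
\]
With (\ref{S0}) and $\eta^3/4=\epsilon$, this proves all our statements for negative $N$.

At the positive end $z_1=z_2=z$. Expanding $E$ near $c=0$ gives
\[
-E(p_1)=1+\tau+\epsilon w,\qquad \epsilon w=\gamma\sigma^2[1+o(1)],
\]
so that $z-z_\ell=\frac\eta2(N-X-w)$. The envelope is regular and even in $\sigma$, hence $S=S_0(z)+O(\sigma^2+|\tau|)$. Equations (\ref{A}) and (\ref{S0}) yield
\begin{equation}\label{pos}
\chi_*+A+\eta S=\bar\chi-\epsilon\Big\{\tfrac12[C+o(1)][N-X-w+o(1)]^2+[B+o(1)]w+o(1)\Big\}.
\end{equation}
This excludes unbounded $w$ or $N-X$, and gives the upper bound in (\ref{main}). The bound is reached for either parity. Indeed, at fixed $N$,
\[
\frac{\partial\Psi}{\partial\sigma}=\frac2\epsilon\Big[\int_0^{\pi/2}\partial_\sigma E\,dp+o(1)\Big]=\frac2\epsilon\Big[\frac{t_b+t_3}{t_b'}+o(1)\Big].
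\]
Starting from the optimal $w$, a change $O(\epsilon)$ of $\sigma$ makes $We^{i\Psi}$ positive and alters $w$ by only $o(1)$. The proof of (\ref{main}) is complete.

We can now read off the cascade. When the field is lowered across a bounded number of plateaus, $X$ increases, while $\theta$, $C$ and $\beta$ change by $o(1)$. The Hall number is the one with the lowest cost $V_N$, except possibly in windows of vanishing width in $X$ around the crossings. The pattern has period 2 in $X$.

For $\theta<0$ there is no negative plateau. Taking $w=2|\theta|$ in (\ref{X}) gives $V_{-2M}\ge V_{2M}+2|\theta|(2-B)/C$, and $B<2$.

For $\theta>0$, the best negative state is $-2M$ on the interval $|X-2M-2\theta|\le1$. There $V_{-2M}-\min_{N>0}V_N$ is a maximum of convex functions of $X$, since $\phi''\le1$. It is negative at the center and takes equal values at the two ends. Thus {\it every} negative even integer in this range of fields has a plateau, which is a single interval. Evaluating at the ends, we find that successive negative plateaus are separated by positive ones if and only if
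\begin{equation}\label{alt}
\frac{4\theta}C+\min_{n\ \rm integer}\phi(n-2\theta)<\frac12 .
\end{equation}
This holds for $\theta<3C/32$ and fails for $\theta\ge C/8$. When it fails, the cascade is $-2M,-2M-2,\dots$. When it holds, the Hall effect changes sign twice per period.

Among the positive states, $N$ gives way to $N+1$ at $X=N+\nu$, where $\phi(-\nu)=\phi(1-\nu)$. Thus $\nu=\sqrt{2\beta}-\beta$ for $\beta\le1/2$, and $\nu=1/2$ otherwise. Suppose that (\ref{alt}) holds and that $C\le4$, so that $\theta<1/2$. Only $2M+1$ and $2M+2$ can then occur between $-2M$ and $-2M-2$. The state $2M$ costs more than $-2M$ for $X\ge2M+2\theta$. The state $2M+3$ would require $2M+2<X<2M+2+2\theta$, where $V_{-2M-2}<2\theta^2-4\theta/C<0$. Both remaining states occur if the positive side wins at their crossing $X=2M+1+\nu$, that is, if
\begin{equation}\label{both}
(1-|\nu-2\theta|)^2>\nu^2+8\theta/C .
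\end{equation}
Otherwise only the one which is best at $X=2M+1+2\theta$ survives. In decreasing field, the repeating unit is therefore
\begin{equation}\label{pat}
\begin{array}{lll}
\text{I:}&2M,\ -2M,\ 2M+1\qquad&\text{if (\ref{both}) holds},\\
\text{II:}&-2M,\ 2M+1&\text{if (\ref{both}) fails and }2\theta<\nu,\\
\text{III:}&2M,\ -2M&\text{if (\ref{both}) fails and }2\theta>\nu.
\end{array}
\end{equation}

The widths are simplest for $\theta\to0^+$. With $d=2M-X$, the difference $V_{-2M}-V_{2M}$ equals $2\theta(d+\theta-2/C)<0$ for $d\le\beta$, and tends to $(d-\beta)^2/2$ for $d>\beta$. For $\beta<1/2$ the pattern is I, and its three plateaus have widths in $1/H$ in the ratio
\begin{equation}
1-\sqrt{2\beta}\ :\ \sqrt{2\beta}\ :\ 1 .
\end{equation}
For $\beta\ge1/2$ the pattern is II, with equal widths. In both cases the negative plateaus keep a finite width as $\theta\to0^+$.

The parameters $t_b=300$~K, $t_b'=10$~K, $t_3=7$~K of Ref.~\cite{ZM} give $B\simeq0.43$, hence $\beta<1/2$. The sequence $1,2,-2,3,4,-4,5$ found numerically there has the order of pattern I. The measured fragment $2,-2,4,-4$ \cite{Cooper} has the order of pattern III. At such small $N$ the comparison is only qualitative.

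The reversals can now be counted. Let $t_4\to0^+$ with $T/t_4$ fixed, and sweep the field so that $\theta$ covers any fixed compact interval of positive values. Then $\ell\to0$, $C\to1$ and $X\simeq\theta t_b'/t_4$. The left side of (\ref{alt}) increases with $\theta$, so the sign alternates up to a threshold $\theta_c$. If $2\theta_c\le\nu$, this threshold solves $4\theta_c+2\theta_c^2=1/2$. That is the case whenever $B\ge0.04$. There is one reversal per unit of $X$, and the interval of $\theta$ can start arbitrarily close to zero. The number ${\cal N}$ of reversals and the field at which the alternation stops therefore obey
\begin{equation}\label{count}
{\cal N}\ge\Big[\frac{\sqrt5-2}2-o(1)\Big]\frac{t_b'}{t_4},\qquad ev_FbH_{\rm stop}=[8(\sqrt5+2)+o(1)]\,t_4 .
\end{equation}
These constants do not depend on $t_b$ or $t_3$. For smaller $B$, they are replaced by $\theta_c$ and $4/\theta_c$, with $3/32\le\theta_c\le1/8$. A weaker fourth harmonic thus gives a {\it longer} series of reversals.

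The alternation also occurs on the instability line of the metal, $g\max\chi_0=1$. The number $\delta=1/g-\chi_*$ measures the distance to the pressure at which the zero-field instability disappears. Let $\delta\to0^+$, with $t_4/t_b'\delta^3$ equal to a small positive constant. Consider the fields $\eta=\delta/f_*(\ell_c)$, with $0<\ell_1\le\ell_c\le\ell_2$. Since $df_*/d\ell=\Ai^2(z_\ell)>0$, Eq.~(\ref{main}) shows that, on cooling from $\alpha=1$, the criterion is first met at $\ell=\ell_c+O(\eta^{3/2})$.

It cannot be met at a higher temperature. For $\alpha>1$, the function $\alpha\sinh u/\sinh\alpha u$ equals 1 at $u=0$, and its Fourier transform is positive, being proportional to $[\cosh(\pi m/\alpha)+\cos(\pi/\alpha)]^{-1}$. By (\ref{K}), $\chi_0$ is then an average over real $N$ of its values at $\alpha=1$. For those values (\ref{DZ}) gives $Z=O(\sup_nI_n^2)$, and our estimates of $\chi_{cl}+\Delta$ did not require integer $N$. Hence $\chi_0\le\chi_*+\eta f_*(0)+o(\eta)<1/g$.

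On this part of the transition line, $X$ is given by (\ref{X}) with $\ell=\ell_c$, up to $o(1)$, and (\ref{alt}) holds. The line thus carries at least $[4f_*(\ell_2)^3-4f_*(\ell_1)^3-o(1)]/\delta^3$ reversals.

Finally, we include weak umklapp scattering. The instability criterion of Ref.~\cite{DY} is $(1-g_2\chi_+)(1-g_2\chi_-)=g_3^2\chi_+\chi_-$, with $\chi_\pm=\chi_0(\pm N,\sigma)$ and $0\le g_3<g_2$. The Hall sign of a sinusoidal phase is that of the larger of $\chi_\pm$. One must then maximize
\[
\tfrac12(\chi_++\chi_-)+\sqrt{\tfrac14(\chi_+-\chi_-)^2+\epsilon^2v^2},\qquad v=\frac{g_3}{\epsilon(g_2^2-g_3^2)} .
\]
For bounded $v$, this differs from $\max\chi_\pm$ by $o(\epsilon)$ unless $\chi_+-\chi_-=O(\epsilon)$. By the analysis of the negative end, a pair can be within $O(\epsilon)$ of $\bar\chi$ only if $N$ is even and $w\to0$. Both of its members are then optimal at $\sigma=0$, up to $o(\epsilon)$. The positive costs in (\ref{main}) are therefore unchanged, and $V_{-2M}$ is replaced by
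\begin{equation}
V_{\rm pair}=\frac{d^2+\theta^2}2-\frac{2\theta+\sqrt{\theta^2(2-Cd)^2+v^2}}C,\qquad d=2M+\theta-X .
\end{equation}
The pair has a negative Hall sign when $\theta(2-Cd)>0$. For $C<2$ and $\theta\to0^+$, the convexity argument given above shows that the alternation persists if $v<C/2$, and that the cascade is entirely negative if $v>C/2$.

In conclusion, we have solved the FISDW cascade with sign reversals at large quantum numbers. In this limit the choice among all quantized nesting vectors reduces to the two elementary costs of Eq.~(\ref{main}). Negative odd plateaus are excluded because no change of $Q_\perp$ can alter the relative phase of the two contacts of the FS. The remaining plateaus follow the periodic patterns (\ref{pat}), and an arbitrarily weak fourth harmonic produces arbitrarily many reversals.

\end{document}
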